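\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{parskip}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem*{Theorem*}{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[equation]{Example}
\newtheorem{Remark}[equation]{Remark}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\D{\mathbb{D}}
\def\T{\mathbb{T}}

\def\phi{\varphi}
\def\leq{\leqslant}
\def\geq{\geqslant}
\def\subset{\subseteq}

\title[Ranges and valences of real Smirnov functions]{Short proofs of the
range and valence theorems for real Smirnov functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ferguson and Ross describing the ranges
of real Smirnov functions. The restriction on the range comes from the maximum
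principle, with no operator theory. Every possible range is then attained by
one formula, $\psi - 1/\psi$, where $\psi$ is a covering map omitting the
negative axis. This function belongs to $H^p$ for all $p < 1/2$. We also
shorten the proof of their description of the finite valences by plane valence
trees.
\end{abstract}

\maketitle

\section{Introduction}

This paper simplifies the proofs of two theorems of Ferguson and Ross
\cite{FR}. The \emph{Smirnov class} $N^+$ consists of the quotients $f_1/f_2$
of bounded analytic functions on the unit disk $\D$ with $f_2$ outer. The
\emph{real Smirnov class} $N^+_{\R}$ consists of those members of $N^+$ whose
radial limits are real almost everywhere on the unit circle $\T$; see
\cite{GMR, Helson}. We write $\C_+$ and $\C_-$ for the open upper and lower
half planes, and capacity always means logarithmic capacity. The two theorems,
of which the first is our main concern, are as follows.

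\begin{Theorem*}
The ranges of the non-constant real Smirnov functions are exactly the open sets
of the form
$$\C_+ \setminus F, \qquad \C_- \setminus G, \qquad \mbox{or} \qquad
\C \setminus (E \cup F \cup G),$$
where $E \subsetneq \R$ is closed, and $F \subset \C_+$ and $G \subset \C_-$
are relatively closed sets of capacity zero.
\end{Theorem*}

\begin{Theorem*}
The valences of the real Smirnov functions of finite valence are exactly the
valences of plane valence trees.
\end{Theorem*}

The word ``open'' is missing from the statement in \cite{FR}, although openness
is used in the proof there. It is automatic for the first two forms. For the
third, it says that the real limit points of $F \cup G$ belong to $E$. It
cannot be dropped: if $E = G = \varnothing$ and $F = \{i/n : n \geq 1\}$, then
$\C \setminus F$ is not open, and so is not the range of any analytic function.
Thus the first theorem covers every case in which the assertion of \cite{FR}
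can hold.

The only earlier proofs we know are those of \cite{FR}. There the restriction
on the range is derived from Sarason's work on unbounded Toeplitz operators
\cite{Sarason}, the constancy of the deficiency indices of a symmetric
operator, Beurling's theorem, and Rudin's extension \cite{Rudin} of a theorem
of Frostman. We replace all of this by one application of the maximum
principle. To attain a given range, \cite{FR} takes the first, second, or
fourth power of a covering map, according to the shape of $E$, and controls the
boundary values with the theorems of Egorov and Evans. We keep the idea of
following a covering map by a rational function. (Its prototype is Frostman's
observation that the covering map of $\D$ minus a closed set of capacity zero
is inner \cite[Ch.~2]{CL}.) However, a better choice of rational function
removes the division into cases, and Jensen's inequality suffices for the
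boundary values.

We will use the following textbook facts. Here $\sigma$ is normalized Lebesgue
measure on $\T$, and $f(\zeta)$ denotes the radial limit of $f$ at
$\zeta \in \T$.

\begin{enumerate}
\item[(A)] If $f \in N^+$ and $f \not\equiv 0$, then $f(\zeta)$ exists almost
everywhere, $\log|f|$ is integrable on $\T$, and Jensen's inequality
$$\log|f(0)| \leq \int_{\T} \log|f| \, d\sigma$$
holds. An analytic function on $\D$ with positive real part is outer and
belongs to $H^p$ for all $p<1$. Products of outer functions are outer. See
\cite{Duren, Garnett}.

\item[(B)] For a finite positive measure $\mu$ on a compact set
$K \subset \C$, the potential
$$p_\mu(w) = \int_K \log|w - \lambda| \, d\mu(\lambda)$$
is subharmonic on $\C$ and harmonic off $K$. By definition, $K$ has positive
capacity if $\int p_\mu \, d\mu > -\infty$ for some such $\mu \neq 0$. In that
case $\mu$ can be chosen so that $p_\mu$ is bounded below on $\C$
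\cite[Thm.~3.3.4]{Ransford}. A $\sigma$-compact set has capacity zero when all
its compact subsets do.

\item[(C)] The class of $\sigma$-compact sets of capacity zero is closed under
countable unions and under preimages by non-constant analytic functions on
domains. Removing a relatively closed set of capacity zero from a domain leaves
a domain. See \cite[\S\S 3.2, 3.5, 3.6]{Ransford}.

\item[(D)] If a plane domain omits at least two points, there is an analytic
covering map from $\D$ onto it. A non-compact simply connected Riemann surface
is conformally equivalent to $\D$ or $\C$. See \cite[\S 27]{Forster}.
\end{enumerate}

The rational function we need is described in the next example.

\begin{Example}\label{ex:q}
Let
$$S = \C \setminus (-\infty, 0], \qquad q(t) = t - \frac{1}{t}.$$
Since
\begin{equation}\label{imq}
\operatorname{Im} q(t) = (1 + |t|^{-2}) \operatorname{Im} t,
\end{equation}
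we have $q^{-1}(\C_\pm) = \C_\pm$. The equation $q(t) = w$ always has a
solution, so $q(\C_\pm) = \C_\pm$. Moreover, $q$ maps $(0,\infty)$ onto $\R$.
Hence $q(S) = \C$, so no values are lost by cutting out the negative axis.
Composing $q$ with a conformal map of $\D$ onto $S$ gives
\begin{equation}\label{R}
R(z) = q\left(\Big(\frac{1+z}{1-z}\Big)^2\right)
= \frac{8z(1+z^2)}{(1-z^2)^2},
\end{equation}
a real Smirnov function whose range is $\C$. Up to a constant factor, $R$ is a
familiar typically real function in the sense of Rogosinski \cite{Rogosinski},
namely the sum of the Koebe functions $z/(1-z)^2$ and $z/(1+z)^2$.
\end{Example}

\section{The range theorem}

We prove the first theorem in the following form.

\begin{Theorem}\label{MT}
A set $\Omega \subset \C$ is the range of a non-constant $\phi \in N^+_{\R}$ if
and only if $\Omega$ is open and equal to
$$\C_+ \setminus F, \qquad \C_- \setminus G, \qquad \mbox{or} \qquad
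\C \setminus (E \cup F \cup G),$$
where $E \subsetneq \R$ is closed, and $F \subset \C_+$ and $G \subset \C_-$
are relatively closed sets of capacity zero. One can always choose $\phi$ in
$\bigcap_{p<1/2} H^p$.
\end{Theorem}

The proof needs one lemma for each direction. Both are versions of classical
results of Frostman and Nevanlinna (see \cite{CL} and
\cite[\S II.6]{Garnett}), and the use of a potential in proving them is
Frostman's idea.

\begin{Lemma}\label{omit}
Let $\phi$ be analytic on $\D$ with real radial limits almost everywhere. If
$\phi$ omits a compact set $K \subset \C_+$ of positive capacity, then $\phi$
omits all of $\C_+$.
\end{Lemma}

\begin{proof}
By (B), choose $\mu \neq 0$ on $K$ with $p_\mu$ bounded below, and put
$$h(w) = p_\mu(\overline{w}) - p_\mu(w)
= \int_K \log\left|\frac{\overline{w} - \lambda}{w - \lambda}\right|
d\mu(\lambda), \qquad w \in \C \setminus K.$$
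The first expression shows that $h$ is subharmonic, and bounded above on
bounded sets. The second shows that $h$ tends to $0$ at $\infty$ and at each
point of $\R$, and that $h > 0$ on $\C_+ \setminus K$. Thus $u = h \circ \phi$
is subharmonic and bounded above on $\D$, with radial limit $0$ almost
everywhere. Letting $r \to 1^-$ in
$$u(z) \leq \int_{\T} \frac{r^2 - |z|^2}{|r\zeta - z|^2} \, u(r\zeta) \,
d\sigma(\zeta), \qquad |z| < r < 1,$$
and using Fatou's lemma, we get $u \leq 0$. So $\phi$ takes no value in $\C_+$.
\end{proof}

\begin{Lemma}\label{bdry}
Let $f \in N^+$, and let $K$ be a compact set of capacity zero with
$f(0) \notin K$. Then $A = \{\zeta \in \T : f(\zeta) \in K\}$ has measure zero.
\end{Lemma}

\begin{proof}
Let $\mu$ be the image of $\sigma|_A$ under $f$, a measure on $K$ of mass
$\sigma(A)$. For $\lambda \in K$, Jensen's inequality for $f - \lambda$ gives
$$p_\mu(\lambda) = \int_A \log|f - \lambda| \, d\sigma
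\geq \log|f(0) - \lambda| - \int_{\T} \log(1 + |\lambda| + |f|) \, d\sigma.$$
The right side is bounded below on $K$, so $\int p_\mu \, d\mu > -\infty$.
Since $K$ has capacity zero, $\mu = 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT}]
Suppose that $\phi \in N^+_{\R}$ is non-constant, so that $\Omega = \phi(\D)$
is open and connected. If $\Omega$ meets $\C_+$, then
$F = \C_+ \setminus \Omega$ has capacity zero by Lemma \ref{omit}. The same
argument, applied to $-\phi$, handles $G = \C_- \setminus \Omega$. If $\Omega$
meets just one of the half planes, then, being open, it misses $\R$. If it
meets both, then, being connected, it meets $\R$, and $E = \R \setminus \Omega$
is a proper closed subset of $\R$. So $\Omega$ has one of the stated forms.

Conversely, let $\Omega$ be an open set of one of these forms. Write
$\Omega = \Omega_0 \setminus P$, where $\Omega_0$ is $\C_+$, $\C_-$, or
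$\C \setminus E$, and $P$ is correspondingly $F$, $G$, or $F \cup G$. Then $P$
is relatively closed in $\Omega_0$ and has capacity zero. With $q$ and $S$ as
in Example \ref{ex:q}, set
$$V = S \cap q^{-1}(\Omega).$$
The open set $S \cap q^{-1}(\Omega_0)$ is connected: by \eqref{imq} it is
$\C_+$, or $\C_-$, or the union of both with the non-empty set
$\{t > 0 : q(t) \notin E\}$. We obtain $V$ from it by removing $q^{-1}(P)$, so
$V$ is a domain by (C). Let $\psi : \D \to V$ be an analytic covering map, and
define
$$\phi = q \circ \psi = \psi - \frac{1}{\psi}.$$
Since $q(S) = \C$, we have $\phi(\D) = q(V) = \Omega$.

As $\psi$ takes its values in $S$, we can write $\psi = (1+b)^2/(1-b)^2$ with
$b : \D \to \D$ analytic. By \eqref{R},
$$\phi = \frac{8b(1+b^2)}{(1-b^2)^2}.$$
The functions $1-b$, $1-b^2$, and $1/(1-b^2)$ have positive real part. Hence,
by (A), $\psi$ and $\phi$ belong to $N^+$, and $\phi \in H^p$ for all
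$p < 1/2$.

It remains to see that $\phi$ is real almost everywhere on $\T$. For almost
every $\zeta$ the limit $\psi(\zeta)$ exists and is finite and non-zero. It
cannot lie in $V$. If it did, a final segment of the radius to $\zeta$ would
lie in a single sheet over an evenly covered disk about $\psi(\zeta)$. With $g$
the inverse of $\psi$ on that sheet, we would get
$$\zeta = \lim_{r \to 1^-} g(\psi(r\zeta)) = g(\psi(\zeta)) \in \D,$$
which is absurd.

Now suppose that $\phi(\zeta) = q(\psi(\zeta))$ is not real. Then $\psi(\zeta)$
is not real, so it lies in $S \setminus V$, and therefore
$\phi(\zeta) \notin \Omega$. But $\phi(\zeta)$ is a non-real point of
$\overline{\Omega}$, so it lies in $\Omega_0$. Thus $\phi(\zeta) \in P$. Since
$P$ is a countable union of compact sets of capacity zero and
$\phi(0) \notin P$, Lemma \ref{bdry} shows that this happens only on a set of
measure zero.
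\end{proof}

\begin{Remark}
The construction in \cite{FR} gives $\phi \in H^p$ for $p < 1/4$. The
improvement to $p < 1/2$ occurs because $R$ has two double poles on $\T$, where
the corresponding function in \cite{FR} has one pole of order four.
\end{Remark}

\section{The valence theorem}

For a non-constant analytic function $\phi$, the \emph{valence} $v_\phi(w)$ is
the number of solutions of $\phi(z) = w$, counted with multiplicity. In
\cite{FR}, real Smirnov functions of finite valence are shown to be rational by
means of results of Helson \cite{Helson} and Rudin. The functions constructed
there are placed in $N^+$ by growth estimates of Cartwright and Hayman for
multivalent functions. One elementary argument does both jobs.

\begin{Proposition}\label{rat}
Let $\phi$ be non-constant and analytic on $\D$, and suppose that either
\begin{enumerate}
\item[(i)] $\phi \in N^+_{\R}$ and $v_\phi$ is finite on $\C \setminus \R$; or
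\item[(ii)] $v_\phi$ is finite and constant on each of $\C_+$ and $\C_-$.
\end{enumerate}
Then $\phi$ is rational, $\phi(\T) \subset \R \cup \{\infty\}$, and
$\phi \in N^+_{\R}$.
\end{Proposition}

\begin{proof}
If $v_\phi(w) = k < \infty$, Rouch\'e's theorem gives a compact subset of $\D$
on which $\phi$ takes every value near $w$ exactly $k$ times. Hence
$v_\phi \geq k$ near $w$. If in fact $v_\phi = k$ near $w$, then $\phi$ is
bounded away from $w$ off that compact set, so $w$ is not a cluster value of
$\phi(z)$ as $|z| \to 1$.

In case (ii), it follows that all cluster values lie in $\R \cup \{\infty\}$,
and we put $\lambda = i$. In case (i), the function
$v_\phi(w) + v_\phi(\overline{w})$ is finite and lower semicontinuous on
$\C_+$, so by Baire's theorem it is bounded on some open disk. Let $\lambda$ be
a point where it attains its maximum over that disk. Neither summand can
decrease near $\lambda$, so both are constant near $\lambda$.

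In either case, $\lambda$ and $\overline{\lambda}$ are not cluster values.
Therefore
$$g = \frac{\phi - \lambda}{\phi - \overline{\lambda}}$$
has finitely many zeros and poles in $\D$, and $g$ and $1/g$ are bounded near
$\T$. Also $|g(r\zeta)| \to 1$ for almost every $\zeta$. Let $B_1$ and $B_2$ be
the finite Blaschke products formed from the zeros and the poles of $g$. Then
$gB_2/B_1$ and its reciprocal are both inner, and hence constant. So $\phi$ is
rational and $|g| = 1$ on $\T$, that is,
$\phi(\T) \subset \R \cup \{\infty\}$. The denominator of $\phi$ is a constant
times a product of factors $1 - cz$ with $|c| \leq 1$, so it is outer.
\end{proof}

We now recall the trees of \cite{FR}. Take a finite tree in which each node
$\alpha$ has a sign and a positive integer weight $m_\alpha$, adjacent nodes
have opposite signs, and each edge $e$ carries a non-empty open interval
$I_e \subset \R$. It is a \emph{plane valence tree} if, for every $\alpha$, the
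intervals of the edges at $\alpha$ can be placed disjointly in $m_\alpha$
copies of $\R$, and if for some $\alpha$ there is room for one more interval.
Its \emph{valence} on $\C_+$ (respectively $\C_-$) is the total weight of the
positive (respectively negative) nodes. Its valence at $x \in \R$ is the number
of edges $e$ with $x \in I_e$.

It is well known that finitely many open intervals can be placed disjointly in
$m$ copies of $\R$ exactly when no point lies in more than $m$ of them. Indeed,
place them in order of their left endpoints. When the turn of $(a,b)$ comes,
the earlier intervals meeting it all contain an initial segment of $(a,b)$, so
there are at most $m-1$ of them and some copy is available. Thus, if
$c_\alpha(x)$ is the number of edges $e$ at $\alpha$ with $x \in I_e$, the two
conditions defining a plane valence tree become:
\begin{enumerate}
\item[(T1)] $c_\alpha \leq m_\alpha$ on $\R$ for every $\alpha$;
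\item[(T2)] $c_\alpha < m_\alpha$ on a non-empty open interval for some
$\alpha$.
\end{enumerate}

\begin{Example}
The function $R$ from \eqref{R} has valence $2$ on $\C_+$ and $\C_-$, and
valence $1$ on $\R$. Its tree has two nodes of weight $2$, joined by an edge
carrying the interval $\R$. The nodes correspond to the upper and lower halves
of $\D$, and the edge to the diameter $(-1,1)$.
\end{Example}

\begin{Theorem}\label{VT}
A function on $\C$ equals $v_\phi$ for some non-constant $\phi \in N^+_{\R}$ of
finite valence if and only if it is the valence of a plane valence tree.
\end{Theorem}

As in \cite{FR}, we weld a surface from the tree, and in the other direction we
read the tree off $\phi^{-1}(\R)$. Related constructions for generic real
rational functions appear in \cite{NSV}. Here the weldings are done in one
step, and a local modification at the critical points replaces the induction of
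\cite{FR}.

\begin{proof}[Proof of Theorem \ref{VT}]
Suppose we are given a plane valence tree. The rational function
$$q_m(t) = t - \sum_{j=1}^{m-1} \frac{1}{t-j}$$
has degree $m$ and preserves the sign of the imaginary part, so it maps
$\C_\pm$ onto itself with valence $m$. It also maps each of the $m$ components
of $\R \setminus \{1, \ldots, m-1\}$ onto $\R$, with positive derivative.

For each node $\alpha$, take a copy $H_\alpha$ of the half plane with the sign
of $\alpha$. By (T1), there are disjoint intervals
$J_{\alpha,e} \subset \partial H_\alpha$, one for each edge $e$ at $\alpha$,
which $q_{m_\alpha}$ maps bijectively onto $I_e$. Adjoin these intervals to
$H_\alpha$. For each edge $e$, with ends $\alpha$ and $\beta$, identify the
points of $J_{\alpha,e}$ and $J_{\beta,e}$ that have the same image in $I_e$.
This gives a surface $X$, on which the maps $q_{m_\alpha}$ fit together into a
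function $f : X \to \C$. Near a point of a seam, $f$ is a homeomorphism onto a
disk, and we use it as a chart. Then $X$ is a Riemann surface, $f$ is analytic,
and $v_f$ is the valence of the tree.

The pieces of $X$ are simply connected and are joined along intervals in the
pattern of a tree, so $X$ is simply connected by van Kampen's theorem. It is
not compact, since $f$ is non-constant. If $X$ were equivalent to $\C$, then
$f$ would be an entire function of finite valence, hence a polynomial by
Picard's theorem, and $v_f$ would be constant. However, (T2) provides $\alpha$
and $x$ with $c_\alpha(x) < m_\alpha$. Summing over the nodes $\beta$ with the
sign of $\alpha$, we get
$$v_f(x) = \sum_\beta c_\beta(x) < \sum_\beta m_\beta,$$
and the last sum is the valence of $f$ on a half plane. So by (D) we may
identify $X$ with $\D$, and $f \in N^+_{\R}$ by Proposition \ref{rat}(ii).

Conversely, let $\phi \in N^+_{\R}$ be non-constant and of finite valence. By
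Proposition \ref{rat}(i), it is rational and
$\phi(\T) \subset \R \cup \{\infty\}$. Call the components of
$\D \cap \phi^{-1}(\C_+)$ \emph{upper regions}, and those of
$\D \cap \phi^{-1}(\C_-)$ \emph{lower regions}. The boundary of a region is
sent into $\R \cup \{\infty\}$, so $\phi$ maps the region properly onto its
half plane. It therefore takes every value of that half plane the same number
of times in the region. We call this number the \emph{degree} of the region.

We first find the edges. Since $\phi^{-1}(\R \cup \{\infty\})$ is a finite
graph on the sphere containing $\T$, the set $\Gamma = \D \cap \phi^{-1}(\R)$
consists of finitely many critical points and finitely many disjoint open arcs.
The arcs end at these points or on $\T$, and $\phi$ is strictly monotone on
each of them. At a critical point on $\Gamma$ we have $\phi = x + t^k$ in a
local coordinate $t$, with $x \in \R$. There $\Gamma$ consists of $2k$ radii,
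separating $k$ upper and $k$ lower sectors which alternate. Join the two radii
bounding each lower sector. On one of them $\phi < x$ and on the other
$\phi > x$, so this assembles the arcs into finitely many curves $\gamma_e$ on
which $\phi$ is still strictly monotone. Each $\gamma_e$ is therefore simple,
cannot close up, and tends to $\T$ at both ends. Put $I_e = \phi(\gamma_e)$. A
point of $\Gamma$ of multiplicity $k$ lies on exactly $k$ of the curves, so
\begin{equation}\label{count}
v_\phi(x) = \operatorname{card}\{e : x \in I_e\}, \qquad x \in \R.
\end{equation}

Next we pull the curves apart. At each critical point on $\Gamma$, take a small
disk $|t| \leq \varepsilon$, and replace the two radii of each lower sector by
the circular arc of that sector. This turns the $\gamma_e$ into pairwise
disjoint crosscuts $\gamma_e'$ of $\D$. Each lower region loses only some small
corners, and stays connected.

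The nodes of our tree are the components of $\D \setminus \bigcup_e \gamma_e'$,
and the edge $e$ joins the nodes on the two sides of $\gamma'_e$. This graph is
connected because $\D$ is. It is a tree because each crosscut separates $\D$.
The trimmed lower regions are nodes, and we call them negative. We call the
other nodes positive. Each positive node contains an upper region, and each
upper region lies in a positive node. Thus every region belongs to one node,
and we let $m_\alpha$ be the total degree of the regions belonging to $\alpha$.
At any non-critical point of $\gamma_e$, the adjacent upper and lower regions
belong to the two ends of $e$, which in particular have opposite signs. By
\eqref{count} and the choice of the weights, the tree has valence $v_\phi$.

To check (T1), let $x \in \R$ not be a critical value of $\phi$. The edges at
$\alpha$ whose intervals contain $x$ give $c_\alpha(x)$ distinct points of
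$\Gamma$ at which $\phi = x$. Choose the sign $\pm$ to be that of $\alpha$. For
small $\delta > 0$, each of these points has a nearby solution of
$\phi = x \pm i\delta$ in a region belonging to $\alpha$. Hence
$c_\alpha(x) \leq m_\alpha$. As the intervals are open, the inequality extends
to the finitely many critical values.

To check (T2), take a short arc of $\T$ on which $\phi$ is finite and takes no
critical value. The points of $\D$ near this arc lie in one region, which
belongs to some node $\alpha$. For $x$ in the image of the arc, this region
contains a further solution of $\phi = x \pm i\delta$, close to $\T$. Hence
$c_\alpha < m_\alpha$ on an interval.
\end{proof}

\end{document}
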